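# Automorphisms of Prime Order on Rational Surfaces and the Norm of a Line

Claude

*Autonomous unpublished manuscript*

We give a short proof of Zhang's classification of minimal pairs $(X,\mu_p)$, where $X$ is a rational surface and $p$ is a prime. It includes the fixed loci and the quotients, with their singularities, Fano indices and fundamental groups. The main point is that, when the invariant lattice has rank one, the image of a $(-1)$-curve generates the Picard group of the quotient. No Lefschetz formula, Weyl group or classification of singular del Pezzo surfaces is needed.

## Introduction

The study of plane birational maps of finite order goes back to Bertini and Kantor. Bayle and Beauville [BB] classified involutions by means of Mori's cone theorem, and Zhang [Zh, Theorem 1] treated all prime orders. Zhang's proof uses the theorem of Alexeev and Ambro on good divisors and the topological and holomorphic Lefschetz formulae. It also uses the classifications of surfaces of minimal degree, of extremal rational elliptic surfaces and of Gorenstein log del Pezzo surfaces. In an appendix to [Zh], Dolgachev recovers the surfaces and fixed loci from the two Lefschetz formulae and the conjugacy classes of Weyl groups.

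The proof closest to ours is that of de Fernex [dF]. He combines equivariant Mori theory with a study of the anticanonical models, degree by degree, and describes the quotients for $p=5$ through elliptic surfaces. The list can also be extracted from the larger classifications in [Bl] and [DI].

We work over $\mathbf C$. A *pair* $(X,G)$ is a smooth projective rational surface $X$ with a faithful action of $G=\mu_p=\langle g\rangle$, where $p$ is prime. Pairs are taken up to isomorphism and change of generator. A pair is *minimal* if every equivariant birational morphism from $X$ to a smooth surface is an isomorphism. Two pairs are *birationally equivalent* if they are joined by equivariant blow-ups and blow-downs.

Put $Y=X/G$ and $Y^0=Y-\operatorname{Sing}Y$. When $-K_Y$ is ample, the *Fano index* $r(Y)$ is the largest $r$ such that $-K_Y\sim_{\mathbf Q}rP$ for an ample Cartier divisor $P$. We write $\mathbf F_e$ for the Hirzebruch surface and $\overline{\mathbf F}_e$ for the cone $\mathbf P(1,1,e)$.

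Our proof follows the orbit of a $(-1)$-curve. The orbit sum has positive square, and this reduces the problem to $K_X^2=p$ or $K_X^2=1$. The orbit sum also descends to a generator $P$ of $\operatorname{Pic}Y$, which gives all the Fano indices by one formula. If $K_X^2=p\le3$, then $P^2=1$, and $|P|$ has no base point because $p$ points cannot meet $p+1$ disjoint curves. So $Y$ is the plane. If $K_X^2=1$, only the two eigenvalues of a $2\times2$ matrix remain to be found.

**Theorem 1** (Zhang). *Let $(X,G)$ be a minimal pair.*

(I) *If $p$ is odd and $(\operatorname{Pic}X)^G$ has rank at least $2$, then $X=\mathbf F_e$ with $e\neq1$, and the pair is birationally equivalent to a linear action on $\mathbf P^2$.*

(II) *The lattice $(\operatorname{Pic}X)^G$ has rank $1$ if and only if the pair is one of Examples 2.1–2.8. For odd $p$, these pairs have the invariants in Table 1.*

**Table 1.** Here $dP_d$ denotes a del Pezzo surface of degree $d$. In rows 4–6 we list the singular members of $|-K_X|$. The fixed elliptic curves belong to $|-K_X|$.

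| No. | $p$ | $X$ | $X^G$ | $Y$ | $\operatorname{Sing}Y$ | $r(Y)$ | $\pi_1(Y^0)$ | Ex. |
|---|---|---|---|---|---|---|---|---|
| 1 | $\ge3$ | $\mathbf P^2$ | line, point | $\overline{\mathbf F}_p$ | $\frac1p(1,1)$ | $\frac{p+2}p$ | $1$ | 2.1a |
| 2 | $\ge3$ | $\mathbf P^2$ | 3 points | $\mathbf P^2/\mu_p$ | $\frac1p(1,v)$, $\frac1p(1,1-v)$, $\frac1p(1,\frac{v-1}v)$ | $\frac3p$ | $\mu_p$ | 2.1b |
| 3 | 3 | $dP_3$ | elliptic curve | $\mathbf P^2$ | none | $3$ | $1$ | 2.2 |
| 4 | 3 | $dP_1$; 6 cuspidal | genus 2 curve, point | $\overline{\mathbf F}_3$ | $\frac13(1,1)$ | $\frac53$ | $1$ | 2.3 |
| 5 | 5 | $dP_1$; 1 cuspidal, 10 nodal | elliptic curve, point | $K_Y^2=5$ | $\frac15(1,4)$ | $1$ | $1$ | 2.4 |
| 6 | 5 | $dP_1$; 6 cuspidal | elliptic curve, point | $K_Y^2=5$ | $\frac15(1,4)$ | $1$ | $1$ | 2.4 |
| 7 | 5 | $dP_5$ | 2 points | $K_Y^2=1$ | two $\frac15(1,4)$ | $1$ | $\mu_5$ | 2.5 |

**Corollary 2.** *For odd $p$, every pair is birationally equivalent to one in Table 1.*

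**Corollary 3.** *For every pair, $\pi_1(Y^0)$ is trivial if $X^G$ contains a curve, and is $\mu_p$ otherwise.*

**Remark 4.** (1) Two statements are slightly sharper than in [Zh]. The alternative $r(Y)=1/p$ allowed there in row 2 does not occur, and Corollary 3 needs no minimality. We do not treat Zhang's separate result on arbitrary finite groups [Zh, Theorem 4].

(2) The positivity of orbit sums, the six values of $(p,K_X^2)$ in Lemma 1.3, the use of the anticanonical ring and, up to coordinates, the equations in §2 are in [dF]. De Fernex also records that on the cubic surface the orbit sums span the system defining the quotient map [dF, Theorem B]. Testing smoothness at a coordinate point, as in $(*)$ below, is a standard device. The elementary transformations in §4 are those of [BB] and [Zh].

(3) What we believe to be new here is the use of norms to determine $\operatorname{Pic}Y$ and to identify $Y$ before the action is known (Lemma 1.5 and Proposition 3.1), together with the direct arguments for $p=2,3$ in Proposition 3.2. These take the place of the fixed point formulae. Lemma 1.3 also avoids conic bundles and extremal contractions.

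## §1. Preliminary results

**1.1.** Write $K=K_X$ and $d=K^2$. Let $\rho$ denote the Picard number, and let $\sigma:X\to Y$ be the quotient map. A *line* means an ordinary line if $X=\mathbf P^2$, and a $(-1)$-curve otherwise. If $\rho(X)\le2$, then $X$ is $\mathbf P^2$ or $\mathbf F_e$. If $\rho(X)\ge3$, then $X$ contains a line.

Let $\zeta$ be a primitive $p$-th root of unity. By local linearization, $X^G$ is the disjoint union of a smooth curve $R$, possibly empty or disconnected, and finitely many points. An isolated fixed point with tangent eigenvalues $\zeta^a,\zeta^b$ gives a singular point of type $\frac1p(a,b)$, and $Y$ has no other singularities. We have
$$K\sim_{\mathbf Q}\sigma^*K_Y+(p-1)R .$$
The set $X^G$ is not empty, since otherwise $\sigma$ would be étale and $1=\chi(\mathcal O_X)=p\,\chi(\mathcal O_Y)$.

**1.2.** Besides the basic theory of surfaces, we quote the following results.

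(a) *Cone theorem* [Mor, Theorems 1.5 and 2.1]. If $\rho(X)\ge3$, the closed cone of curves of $X$ is generated by the lines and by the part of that cone on which $K\ge0$.

(b) *Del Pezzo surfaces* [Dol, Chapter 8]. If $-K$ is ample and $\rho(X)\ge3$, then $X$ is the blow-up of $9-d$ distinct points of $\mathbf P^2$, no three collinear. In particular it contains disjoint lines $E_1,\dots,E_{9-d}$. For $d=5$ the surface is unique, and its automorphism group is $S_5$. The del Pezzo surfaces with $d=1$ are the smooth sextics
$$w^2=z^3+A(x,y)\,z+B(x,y)\quad\text{in }\mathbf P(1,1,2,3),\qquad \deg A=4,\ \deg B=6. \tag{W}$$
The coordinate ring of (W) is the anticanonical ring, and $o=(0:0:1:1)$ is the only base point of $|-K|$.

(c) *Armstrong's theorem* [Arm]. If a finite group $\Gamma$ acts on a simply connected manifold $M$, then $\pi_1(M/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements that have a fixed point.

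**Lemma 1.3.** *Let $\rho(X)\ge3$. Suppose either that $(\operatorname{Pic}X)^G$ has rank $1$, or that $p$ is odd and the pair is minimal. Then $-K$ is ample and $(\operatorname{Pic}X)^G=\mathbf ZK$. Moreover $d\in\{1,p\}$, $p\in\{2,3,5\}$, and every line $E$ satisfies*
$$D_E:=E+gE+\dots+g^{p-1}E\ \sim\ -\tfrac pd\,K .$$

*Proof.* We first show that $D_E^2>0$. In rank one this holds because $D_E$ is ample. In the other case, minimality forces $E$ to meet some $g^iE\neq E$. Then $E$ also meets $g^{-i}E$, which is a third curve since $p$ is odd. Hence $D_E\cdot E\ge1$ and $D_E^2=p\,D_E\cdot E>0$.

Let $H$ be an invariant ample class, and choose a line $E$ for which the integer $m=H\cdot E$ is least. By 1.2(a), $H+mK$ is nef, so its square is nonnegative. It is invariant and orthogonal to $E$, hence to $D_E$. The Hodge index theorem gives $H=-mK$. Every invariant class is a difference of invariant ample classes, so $-K$ is ample and generates $(\operatorname{Pic}X)^G$.

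For any line $E$ we can now write $D_E\sim-kK$. Intersecting with $-K$ gives $p=kd$. Finally, $g$ fixes no nonzero vector of $K^\perp\subset\operatorname{Pic}X\otimes\mathbf Q$, which is therefore a vector space over $\mathbf Q(\zeta)$. So $p-1$ divides $\dim_{\mathbf Q} K^\perp=9-d$. For both $d=1$ and $d=p$, this says that $p-1$ divides $8$. ∎

**1.4. Norms.** Let $C$ be a divisor on $X$. Each orbit, being finite, has a stable neighbourhood on which $C$ has a single equation $f$. The products $\prod_i (g^i)^*f$ are local equations of a *Cartier* divisor $N(C)$ on $Y$, and $\sigma^*N(C)=\sum_i g^iC$. If $C$ is effective, then $N(C)$ is effective with support $\sigma(C)$.

The map $\sigma^*:\operatorname{Pic}Y\to(\operatorname{Pic}X)^G$ is injective. Indeed, let $s$ be a nowhere vanishing section of $\sigma^*L$. Then $g^*s=\lambda s$ for a constant $\lambda$. At a fixed point $g$ acts trivially on the fibre of $\sigma^*L$, so $\lambda=1$. Thus $s$ descends and trivializes $L$. By taking norms we see that the image of $\sigma^*$ contains $p(\operatorname{Pic}X)^G$. So $(\operatorname{Pic}X)^G$ has rank $\rho(Y)$.

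**Lemma 1.5.** *Let $X=\mathbf P^2$ and $h=1$, or let $X$ be as in Lemma 1.3 and $h=d$. Then the norms $N(E)$ of all lines $E$ have the same class $P$, which is the ample generator of $\operatorname{Pic}Y$. We have*
$$P^2=\frac ph,\qquad r(Y)=\frac hp\,\bigl(-K\cdot E+(p-1)\,R\cdot E\bigr).$$

*Proof.* Let $H$ be the ample generator of $(\operatorname{Pic}X)^G$. In both cases $H^2=h$, $H\cdot E=1$ and $\sigma^*N(E)\sim\frac phH$. By 1.4, the class $P$ is independent of $E$. It is ample, and $P^2=p/h$.

If $Q\in\operatorname{Pic}Y$ and $\sigma^*Q=kH$, then $k^2=\frac phQ^2$. As $p/h$ is $1$ or a prime, it divides $k$. So $Q\in\mathbf ZP$. To find $r(Y)$, pull back $-K_Y\sim_{\mathbf Q}r(Y)P$ and intersect with $E$. ∎

## §2. Examples

The numbering agrees with that of [Zh]. In each example $\rho(Y)=1$. This is clear when $Y$ is a plane or a cone, and we check it in 2.4 and 2.5. Each pair is therefore minimal, since an equivariant contraction would give an invariant class of negative square.

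**2.1.** Let $X=\mathbf P^2$. After diagonalizing and changing the generator, every action has one of two forms.

(a) $g=\operatorname{diag}(1,1,\zeta)$. The fixed locus is a line and a point of type $\frac1p(1,1)$, and $Y=\mathbf P(1,1,p)$.

(b) $g=\operatorname{diag}(1,\zeta,\zeta^v)$ with $2\le v<p$. The fixed points are the three coordinate points. Their tangent weights modulo $p$ are $(1,v)$, $(-1,v-1)$ and $(-v,1-v)$.

**2.2.** Let $p=3$, and let $X$ be the cyclic cover $w^3=F(x,y,z)$ of $Y=\mathbf P^2$ branched along a smooth cubic. Then $X$ is a cubic surface, and $X^G$ is the plane section $w=0$.

**2.3.** Let $p=3$, and let $X$ be the sextic $w^2=z^3+B(x,y)$, where $B$ has six distinct roots. Let $g$ multiply $z$ by $\zeta$. The invariant ring is $\mathbf C[x,y,w]$, so $Y=\mathbf P(1,1,3)$.

The fixed locus consists of the genus $2$ curve $\{z=0\}\in|-2K|$ and the point $o$, which lies over the vertex of $Y$. The singular members of $|-K|$ are the six cuspidal curves over the roots of $B$.

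**2.4.** Let $p=5$, and let $g$ multiply $y$ by $\zeta$ on the sextic
$$X:\quad w^2=z^3+ax^4z+bx^6+xy^5,\qquad 4a^3+27b^2\neq0 .$$
The inequality is the condition for $X$ to be smooth. The quotient of the chart $x=1$ is the affine plane with coordinates $z,w$. Its complement in $Y$ is irreducible, so $\rho(Y)=1$.

The fixed locus consists of the elliptic curve $R=\{y=0\}\in|-K|$ and the point $(0:1:0:0)$. The functions $z/y^2$ and $w/y^3$ are local coordinates at that point, so its type is $\frac15(2,3)=\frac15(1,4)$.

The member $x=0$ of $|-K|$ is cuspidal. The member $y=tx$ is singular exactly when $4a^3+27(b+t^5)^2=0$. This gives ten nodal curves if $a\ne0$ (row 5), and five more cuspidal curves if $a=0$ (row 6).

Rescaling $x$ and $y$ replaces $(a,b)$ by $(\lambda^4a,\lambda^6b)$. So the pair is determined by the isomorphism class of $R$, and the pair in row 6 is unique.

**2.5.** Let $p=5$, and let $X$ be the del Pezzo surface of degree $5$. The subgroups of order $5$ in $S_5$ are conjugate, so there is exactly one such pair. It is given by Lyness's map of order five,
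$$g(s,t)=\Bigl(t,\ \frac{1+t}{s}\Bigr).$$
Indeed, $g$ and $g^{-1}$ are quadratic. Each has as base points the two points at infinity of the axes, the third base point being $(0,-1)$ for $g$ and $(-1,0)$ for $g^{-1}$. Since $g(-1,0)=(0,-1)$, the map lifts to an automorphism of the blow-up of these four points.

Being quadratic, $g$ acts nontrivially on $\operatorname{Pic}X\cong\mathbf Z^5$. The nontrivial irreducible rational representation of $G$ has dimension $4$, so the invariant rank is $1$.

For a line $E$, Lemma 1.3 gives $E\cdot(D_E-E)=2<4$. So the five lines of $D_E$ have no common point, and no fixed point lies on a line. The fixed points are therefore the affine solutions of $g(s,t)=(s,t)$, namely the two points with $s=t$ and $s^2=s+1$. The Jacobian determinant $(1+t)/s^2$ equals $1$ there, so both have type $\frac15(1,4)$.

**2.6.** Let $p=2$, and let $g$ exchange the factors of $\mathbf P^1\times\mathbf P^1$. Then $Y=\mathbf P^2$, and the branch curve is a conic.

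**2.7** (Geiser involution). Let $p=2$, and let $X$ be the double cover of $Y=\mathbf P^2$ branched along a smooth quartic.

**2.8** (Bertini involution). Let $p=2$, and let $g$ change the sign of $w$ on a smooth sextic (W). Then $Y=\mathbf P(1,1,2)$. The cover is branched at the vertex and along the smooth genus $4$ curve $z^3+Az+B=0$.

## §3. Case: the invariant lattice has rank one

In this section $\rho(X)\ge3$ and $(\operatorname{Pic}X)^G$ has rank $1$. By Lemma 1.3, $X$ is a del Pezzo surface, $p\le5$, and $d=p$ or $d=1$.

**Proposition 3.1.** *If $d=p$, the pair is as in Example 2.2, 2.5 or 2.7.*

*Proof.* For $p=5$ this is the uniqueness in 2.5. Let $p\le3$. Then $9-d>p$, so no orbit meets all the disjoint lines $E_1,\dots,E_{9-d}$. In other words, the members $N(E_i)$ of $|P|$ have no common point.

Three general members of $|P|$ thus define a morphism $Y\to\mathbf P^2$. It is finite because $P$ is ample, and its degree is $P^2=1$. Hence $Y\cong\mathbf P^2$.

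So $X$ is a cyclic cover of the plane of degree $p$, branched along the smooth curve $\Delta=\sigma(R)$. Since $r(Y)=3$, Lemma 1.5 gives $(p-1)R\cdot E=2$. Therefore
$$\deg\Delta=\sigma^*\Delta\cdot E=pR\cdot E=\frac{2p}{p-1},$$
which is $4$ for $p=2$ and $3$ for $p=3$. As $\Delta$ is irreducible, Kummer theory shows that the cover is $w^p=F$, where $F$ is an equation of $\Delta$. ∎

**Proposition 3.2.** *If $d=1$, the pair is as in Example 2.3, 2.4 or 2.8.*

*Proof.* Write $X$ in the form (W). The group fixes $o$. Twist its natural action on $\mathcal O(-K)$ by a character so that it acts trivially on the fibre at $o$. Then $g^*z-z$ and $g^*w-w$ vanish at $o$, so they lie in the ideal $(x,y)$.

The equation (W) is preserved. Comparing the terms linear in $w$ gives $g^*w=w$, and then comparing the terms in $z^2$ gives $g^*z=z$. After a linear change of $x,y$ we have
$$g(x:y:z:w)=(\alpha x:\beta y:z:w),\qquad \alpha^p=\beta^p=1,\quad(\alpha,\beta)\ne(1,1),$$
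and every monomial of (W) is invariant. Since $(0:1:0:0)$ is not a singular point of $X$,
$$\text{at least one of } y^4z,\ \ y^6,\ \ xy^5 \text{ occurs in (W).}\tag{$*$}$$

*Case $p=5$.* By $(*)$, either $\beta=1$ or $\alpha=1$. Exchanging $x$ and $y$ if necessary, we take $\alpha=1$. Invariance gives $A=ax^4$ and $B=bx^6+cxy^5$, and $(*)$ gives $c\neq0$. After rescaling $y$, this is Example 2.4.

*Case $p=2$.* If $\alpha=\beta=-1$, then $g$ is the Bertini involution. Otherwise we may take $(\alpha,\beta)=(1,-1)$. The curve $C=\{y=0\}\in|-K|$ is reduced and irreducible because $-K\cdot C=1$. It is fixed pointwise, so it is a smooth elliptic curve.

Each $E_i$ meets $C$ in one point $o_i$, and $gE_i$ meets $C$ in the same point. Restricting $E_i+gE_i\sim-2K$ to $C$ gives $2o_i\sim2o$. Thus $(C,o)$ has eight distinct $2$-torsion points, which is impossible.

*Case $p=3$.* If $\alpha=\beta$, then $A=0$, and smoothness forces $B$ to have distinct roots. Since $(\alpha x:\alpha y:z:w)=(x:y:\alpha z:w)$, this is Example 2.3.

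Suppose that $\alpha\ne\beta$. We shall find a $G$-stable line, contradicting $(\operatorname{Pic}X)^G=\mathbf ZK$. Up to exchanging $x$ and $y$, either $\alpha\beta=1$ or $\alpha=1$. Put $q=xy$ in the first case and $q=x^2$ in the second, so that $q$ is invariant. The invariant binary sextics are the quadratic forms in $x^3,y^3$. For each $t\in\mathbf C$, one such form is
$$f_t=t^3q^3+tqA+B .$$
Its discriminant as a quadratic form is a polynomial in $t$. For $q=xy$ this polynomial has degree $6$. For $q=x^2$ it has degree $3$, because $(*)$ then forces $y^6$ to occur in $B$.

Choose a root $t$. Then $f_t=u^2$, where $u$ is a linear combination of $x^3$ and $y^3$. The curve $\{z=tq,\ w=u\}$ lies on $X$ and is $G$-stable. It is a smooth rational curve of anticanonical degree $1$, hence a line. ∎

## §4. Proofs of the theorem and the corollaries

**4.1. Corollary 3.** The manifold $\sigma^{-1}(Y^0)$ is $X$ with the isolated fixed points removed, so it is simply connected. The element $g$ has a fixed point on it exactly when $R\neq\emptyset$. Now apply 1.2(c). ∎

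**4.2. Theorem 1 (I).** Lemma 1.3 excludes $\rho(X)\ge3$. So $X=\mathbf F_e$, and $e\ne1$ by minimality. As $p$ is odd, $G$ preserves a ruling.

An automorphism of $\mathbf P^1$ of finite order has at least two fixed points. So there is a stable fibre, and on it a fixed point that does not lie on a negative section. Blow up this point and contract the strict transform of the fibre. This equivariant operation leads to $\mathbf F_{e-1}$ if $e>0$, and to $\mathbf F_1$ if $e=0$. Repeat it until $\mathbf F_1$ is reached, and then contract the negative section. ∎

**4.3. Theorem 1 (II).** The examples have invariant rank $1$ by §2. Conversely, suppose that the rank is $1$. If $\rho(X)\ge3$, Propositions 3.1 and 3.2 apply. If $X=\mathbf P^2$, we have Example 2.1.

If $X=\mathbf F_e$, the class of a fibre cannot be invariant, since its square is zero. So $e=0$, $g$ exchanges the rulings, and $p=2$. Then $g(s,t)=(\varphi(t),\varphi^{-1}(s))$ for some $\varphi\in\operatorname{Aut}\mathbf P^1$. Taking $\varphi(t)$ as the second coordinate gives Example 2.6.

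It remains to complete Table 1. The surfaces, fixed loci and singularities were found in §2, as were the quotients in rows 1–4. The fundamental groups come from 4.1. In rows 1–7, the number $R\cdot E$ equals $1,0,1,2,1,1,0$ respectively, while $-K\cdot E$ is $3$ in the first two rows and $1$ in the others. Lemma 1.5 gives
$$r(Y)=\tfrac{p+2}p,\ \ \tfrac3p,\ \ 3,\ \ \tfrac53,\ \ 1,\ \ 1,\ \ 1 .$$
In the last three rows it also gives $K_Y^2=P^2=5,\,5,\,1$. ∎

**4.4. Corollary 2.** Contract equivariantly until the pair is minimal, and apply Theorem 1. ∎

**Final Remark 4.5.** In [Zh], Examples 2.4 and 2.5 are constructed from elliptic surfaces rather than by equations. They are the same pairs as ours. For 2.5 this follows from uniqueness.

For 2.4, Zhang starts from a smooth fibre of one of the two rational elliptic surfaces with a section and a fibre of type $II^*$. These are $w^2=z^3+az+t$ over the $t$-line, with $a\ne0$ or $a=0$. His construction yields a del Pezzo surface of degree $1$ with a $\mu_5$-action whose fixed curve is isomorphic to the chosen fibre. The case $p=5$ of Proposition 3.2 does not use the rank hypothesis, so each such pair has the form in our Example 2.4. Our pairs are determined by their fixed curves, and every elliptic curve occurs among these fibres. Hence the two families coincide.
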